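\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, times, a4wide}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\eps{\varepsilon}
\def\Vol{\mathrm{Vol}}
\def\Var{\mathrm{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Long lines and thin convex shells in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a convex body $K\subseteq\RR^n$, let $L(K,a)$ be the infimum of $\sup_\ell|A\cap\ell|$ over all subsets $A$ occupying an $a$-fraction of $K$, where $\ell$ runs over lines. Elboim and Klartag found the order of $L(B_p^n,1/2)$ for fixed $p$. We determine $L(B_p^n,a)$ up to universal constants for all $n$, all $1\le p\le\infty$ and all $0<a<1$. We also introduce a geometric parameter $D(K)$, the $L^2$-distance from $-|x|^2$ to the convex functions, and prove that $L(K,1/2)$ is of order $\sqrt{D(K)}$ for every generalized Orlicz ball, for high Cartesian powers of every convex body, and for isotropic polytopes with $O(n)$ facets.
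\end{abstract}

\section{Introduction}

A convex body of volume one in $\RR^n$ has diameter at least $c\sqrt n$, but a subset carrying half of its volume may meet every line in a much shorter set. To measure this, Elboim and Klartag \cite{EK} considered
$$ L(A):=\sup_{\ell\text{ line}}|A\cap\ell|,\qquad L(\mu,a):=\inf_{\mu(A)\ge a}L(A), $$
where $\mu$ is a probability measure, $A$ is a Borel set and $|A\cap \ell|$ denotes length. We write $\mu_K$ for the uniform probability measure on $K$ and put $L(K,a)=L(\mu_K,a)$. Let $B_p^n$ be the $\ell_p$ ball of volume one. The main theorem of \cite{EK} states that, up to constants depending on $p$, the quantity $L(B_p^n,1/2)$ equals $n^{1/4}$ for $p=1,\infty$, equals $(\log n)^{\frac{2-p}{2p}}$ for $1<p\le2$, and equals $n^{\frac{p-2}{4p+2}}$ for $2<p<\infty$.

Among the problems left open in \cite{EK} are the dependence on $p$, the behavior as $a\to0$ or $a\to1$, and the existence of a geometric parameter that governs $L(K,1/2)$. We are not aware of later work on them. Our first theorem settles the first two. For $N\ge1$ let
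$$ \Phi_p(N):=\begin{cases}\min\Big\{N^{1/4},\ \dfrac{\big(\log(2+(p-1)^2N)\big)^{\frac{2-p}{2p}}}{\sqrt{p-1}}\Big\}&1\le p\le2\\[3mm] N^{\frac{p-2}{4p+2}}&2<p\le\infty,\end{cases} $$
with the convention that $\Phi_1(N)=\Phi_\infty(N)=N^{1/4}$.

\begin{theorem}\label{thm:lp}
Let $n\ge1$, $1\le p\le\infty$, $0<a<1$ and $t=\min\{n,|\log(1-a)|\}$. Then
$$ L(B_p^n,a)=\begin{cases}\Theta\big(a\,\Phi_p(n)\big)&0<a\le1/2\\[1mm] \Theta\big(\sqrt t\,\Phi_p(n/t)+t^{1/p}\big)&1/2\le a<1.\end{cases} $$
The implied constants are universal.
\end{theorem}

Thus the jump at $p=1$ is resolved at the scale $p-1\approx n^{-1/2}$, while no separate regime appears as $p\to\infty$. For $p<2$ there is a further transition in $a$. For instance, the cross-polytope gives $(nt)^{1/4}+t$, which changes behavior at $t=n^{1/3}$.

\medskip
We turn to the third problem. For a convex body $K$ define
$$ D(K):=\inf\Big\{\sqrt{\Var_{\mu_K}(\phi)}\ :\ \phi(x)-|x|^2\text{ is convex in the interior of }K\Big\}. $$
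Equivalently, $D(K)$ is the distance in $L^2(\mu_K)$ from $-|x|^2$ to the cone of convex functions. It is a thin-shell parameter in which the Euclidean shell may be replaced by any uniformly convex one. A {\it generalized Orlicz ball} is a convex body of the form
\begin{equation}\label{eq:orlicz}
K=\Big\{x\in\RR^n:\sum_{i=1}^n\psi_i(x_i)\le1\Big\},
\end{equation}
where $\psi_i:\RR\to[0,\infty]$ are convex, lower semi-continuous and vanish at $0$. No symmetry, smoothness or growth condition is imposed, and the $\psi_i$ may all be different. For a Borel function $f\ge0$ write $\|Rf\|=\sup_\ell\int_\ell f$ for the supremum of its Radon transform.

\begin{theorem}\label{thm:orlicz}
Let $K$ be a generalized Orlicz ball. Then for all $0<a\le1/2$,
$$ L(K,a)=\Theta\big(a\sqrt{D(K)}\big). $$
Moreover, $\|Rf\|\ge c\sqrt{D(K)}\int f\,d\mu_K$ for every Borel function $f\ge0$. The constants are universal.
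\end{theorem}

The proof also computes $D(K)$ from one-dimensional data, see (\ref{eq:lambda}). Beyond Orlicz balls we have the following.

\begin{theorem}\label{thm:general}
Let $K\subseteq\RR^n$ be a convex body.
\begin{enumerate}
\item[(i)] For $0<a\le1/2$ we have $L(K,a)\le Ca\sqrt{D(K)}$.
\item[(ii)] For $m\ge m_0(K)$ we have $L(K^m,1/2)=\Theta\big(\sqrt{D(K^m)}\big)=\Theta\big(m^{1/4}\sqrt{D(K)}\big)$, with universal implied constants.
\item[(iii)] If $K$ is a polytope of volume one with $N$ facets, then $L(K,1/2)\ge c\,(n/N)^{9/4}\,n^{1/4}$.
\end{enumerate}
\end{theorem}

Suppose that $K$ is isotropic, i.e., centered, of volume one and with scalar covariance. The slicing and thin-shell theorems of Klartag and Lehec \cite{KL1,KL2} give $\Var_{\mu_K}(|x|^2)\le Cn$ (see also Chen and Klartag \cite{CK}), and so $D(K)\le C\sqrt n$. Hence for {\it every} isotropic polytope with $O(n)$ facets, both $L(K,1/2)$ and $\sqrt{D(K)}$ are of order $n^{1/4}$. This extends the cases of the cube and the simplex from \cite{EK}.

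\medskip
The letters $c,C,C_0,\ldots$ denote positive constants, which are universal unless we say otherwise, and $Y=\Theta(X)$ means $cX\le Y\le CX$. We use the following standard facts on a log-concave density on $\RR$ with standard deviation $\sigma$ (see \cite[Section 5]{LV}). It is at most $1/\sigma$ everywhere. It is at least $c/\sigma$ at its mean, and between its $0.1$ and $0.9$ quantiles. At distance $u$ from the mean it is at most $C\sigma^{-1}e^{-cu/\sigma}$.

\subsection{Main ideas in the proofs}

As in \cite{EK}, upper bounds come from shells and lower bounds come from random segments whose points are distributed roughly according to the given measure. We also borrow from \cite{EK} the ideas of pairing coordinates in order to preserve a constraint, and of starting slightly inside the body in order to treat small $a$.

Our segments are built from discs. A line tangent to a circle changes the squared radius at a rate that is linear in the square of the time. Thus the law of a point on a random tangent line is explicit, and no smoothness is needed.

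To apply this to an Orlicz ball we compare it with a Gibbs product measure $\prod e^{-V_i}$. Such comparisons are well known, see Kabluchko and Prochno \cite{KP} and Barthe and Wolff \cite{BW}; we need a version with universal constants. We then project $V_i-\lambda x^2$ onto the cone of convex functions. The projection produces a thin shell. Its optimality conditions, which are familiar from convex regression \cite{GJW}, produce intervals on which $V_i$ is almost affine, and these intervals carry the segments. Since both objects come from one variational problem, the two bounds match.

\subsection{Extensions and open problems}

We conjecture that $L(K,1/2)\ge c\sqrt{D(K)}$ for every convex body, but we have not been able to prove it. Duality always provides an infinitesimal random perturbation of the right size (Section \ref{sec:powers}). What is missing is a dimension-free way to extend it to straight segments. We also leave open the range $a\to1$ for general Orlicz balls, and the question from \cite{EK} on planes of higher dimension.

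\section{Product measures}

\subsection{Upper bounds}

The following lemma holds for any measure. Its second part plays the role of the super-additivity lemma of \cite{EK}.

\begin{lemma}\label{lem:shell}
Let $\phi-|x|^2$ be convex on an open convex set, and let $A$ be the set where $\phi$ lies in a given interval of length $b$. Then $L(A)\le2\sqrt b$. If $\mu(A)\ge1/2$, then $L(\mu,a)\le4a\sqrt b$ for all $0<a\le1/2$.
\end{lemma}

\begin{proof}
A line splits into at most two intervals on which $\phi$ is monotone. On a subinterval of length $l$ of either one, $\phi$ changes by at least $l^2$. So $A\cap\ell$ consists of at most two intervals, each of length at most $\sqrt b$.

Next, let $A_u=\{x\in A:|x|^2\in u+[0,2a\delta]+\delta\mathbb Z\}$. The average of $\mu(A_u)$ over $u\in[0,\delta]$ is $2a\mu(A)\ge a$. On a line we have $|x|^2=s^2+\mathrm{const}$, where $s$ is arc length. Take an interval on which $s$ has constant sign and cut it into consecutive pieces on which $s^2$ grows by $\delta$. The first piece has length at most $\sqrt\delta$. Since $|ds|/d(s^2)$ decreases, the part of $A_u$ in any later piece is at most $2a$ times the length of the preceding piece. Thus $L(A_u)\le2aL(A)+4\sqrt\delta$, and we let $\delta\to0$.
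\end{proof}

By Chebyshev's inequality, every convex body therefore satisfies
\begin{equation}\label{eq:upper}
L(K,a)\le Ca(1-a)^{-1/4}\sqrt{D(K)}\qquad(0<a<1).
\end{equation}
This proves Theorem \ref{thm:general}(i).

\subsection{Lower bounds}

In this subsection the constants may depend on a parameter $0<\alpha\le1$.

\begin{proposition}\label{prop:product}
Let $\nu=\nu_1\otimes\dots\otimes\nu_m$ be a product of probability measures on $\RR$. Assume that $\nu_j\ge\alpha\mu_{I_j}$, where $I_j$ is an interval of length $w_j$.
\begin{enumerate}
\item[(i)] Let $d>0$ satisfy $w_j\le d/\alpha$ for all $j$, and let $\nu_0$ be a probability measure on $\RR$ with density at most $1/(\alpha d)$. Then for every Borel $f\ge0$ on $\RR^{m+1}$,
$$ \int f\,d(\nu_0\otimes\nu)\le C\Big(d^4+\sum_jw_j^4\Big)^{-1/4}\|Rf\|. $$
\item[(ii)] Suppose that $w_j=w$ for all $j$, that $\tau\ge1$ and that $m\ge C\tau$. If $\nu(A^c)\le e^{-C\tau}$, then $L(A)\ge cw(m\tau)^{1/4}$.
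\end{enumerate}
\end{proposition}

We need the following estimate.

\begin{claim}\label{claim:neg}
Let $\xi_j\in[0,b]$ be independent and let $M=b+\sum\EE\xi_j$. Then $\EE(b+\sum\xi_j)^{-1/2}\le6M^{-1/2}$.
\end{claim}

\begin{proof}
The variance of the sum is at most $bM$, so $\PP(b+\sum\xi_j<M/2)\le4b/M$. The expectation is thus at most $\sqrt{2/M}+4\sqrt b/M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Let $\mathbb D\subseteq\mathbb C$ be the unit disc, and let $P_j(z)=m_j+(w_j/2)\,\mathrm{Re}\,z$, where $m_j$ is the midpoint of $I_j$. The image of $\mu_{\mathbb D}$ under $P_j$ has density at most $2/w_j$ on $I_j$. Hence $\nu_j$ is the image of a probability measure
$$ \hat\nu_j=(\alpha/2)\mu_{\mathbb D}+(1-\alpha/2)\nu_j' $$
on the disjoint union $\mathbb D\sqcup\RR$, where $P_j$ is extended as the identity on $\RR$.

Fix $b_j\in[0,1]$ and sample independent points $\omega_j$ from $\hat\nu_j$. If $\omega_j\in\RR$, put $\omega_j(s)=\omega_j$. If $\omega_j=\sqrt q\,e^{i\vartheta}\in\mathbb D$, put
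$$ \omega_j(s)=e^{i\vartheta}\big(\sqrt{q-v/3}+is\sqrt v\big),\qquad v=b_jq(1-q),\quad 0\le s\le1. $$
With $u=s^2-1/3$ we have $|\omega_j(s)|^2=q+ub_jq(1-q)$. This is an increasing diffeomorphism of $[0,1]$ as a function of $q$, and it moves $q$ by at most $b_j/6$. Since $q$ and $\vartheta$ are independent and uniform, $\omega_j(s)$ has a density $\rho_{j,s}$ with respect to $\hat\nu_j$. It equals $1$ on $\RR$, and $(1+ub_j(1-2q))^{-1}$ at the points of $\mathbb D$ that correspond to $q$. Let $g(z)=1-2|z|^2$ on $\mathbb D$ and $g=0$ on $\RR$. Then
$$ \log\rho_{j,s}\ge-ub_jg-b_j^2\qquad\text{and}\qquad|\rho_{j,s}-1|\le2b_j. $$
Let $\rho_s=\bigotimes_j\rho_{j,s}$ and $\hat\nu=\bigotimes_j\hat\nu_j$. As $\int_0^1u\,ds=0$, Jensen's inequality gives the first of the bounds
\begin{equation}\label{eq:rho}
\int_0^1\rho_s\,ds\ge e^{-\sum b_j^2}\quad\text{pointwise},\qquad\qquad\int\rho_s^2\,d\hat\nu\le e^{4\sum b_j^2}.
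\end{equation}
The second holds because $\rho_{j,s}$ has mean one. The point $X(s)=(P_j\omega_j(s))_j$ moves along a line, $X(s)=X(0)+sZ$. The coordinates of $Z$ are independent, with
$$ Z_j^2\le w_j^2b_j\qquad\text{and}\qquad\EE Z_j^2=\alpha w_j^2b_j/96. $$

For (i), take $b_j=w_j^2/(\sum_kw_k^4)^{1/2}$. By (\ref{eq:rho}),
$$ \int f\,d(\nu_0\otimes\nu)\le e\,\EE\int_0^1\!\!\int f(x_0,X(s))\,d\nu_0(x_0)\,ds\le e\,\|Rf\|\cdot\EE\min\Big\{\frac1{|Z|},\frac1{\alpha d}\Big\}, $$
where we integrated first either in $s$ or in $x_0$. Since $\EE|Z|^2\ge c(\sum w_j^4)^{1/2}$ and $Z_j^2\le Cd^2$, Claim \ref{claim:neg} finishes the proof.

For (ii), take $b_j=\sqrt{\tau/m}$. By (\ref{eq:rho}) and the Cauchy--Schwarz inequality, $\PP(X(s)\notin A)\le e^{2\tau}\sqrt{\nu(A^c)}\le1/4$ for every $s$. By Chebyshev's inequality, $|Z|^2\ge cw^2\sqrt{m\tau}$ with probability at least $3/4$. Hence some realization of the segment is this long and has at least half of its length in $A$.
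\end{proof}

Part (i), together with Lemma \ref{lem:shell} for $\phi=|x|^2$, gives the following.

\begin{corollary}
Let $\mu$ have density $\prod_{i=1}^n\rho_i(x_i)$, where $\rho_i\ge\alpha$ on $(-1/2,1/2)$ and $\int x^4\rho_i\le1/\alpha$ for all $i$, and $\rho_1\le1/\alpha$. Then $L(\mu,a)=\Theta(an^{1/4})$ for all $0<a\le1/2$.
\end{corollary}

In \cite{EK} this formula is proved for $a\ge e^{-n}$, under a smoothness assumption and without the bound on $\rho_1$.

\section{The case of Orlicz balls}\label{sec:orlicz}

In this section we prove Theorem \ref{thm:orlicz}. Let $K$ be as in (\ref{eq:orlicz}). For $\beta>0$ put
$$ V_i=\beta\psi_i,\qquad d_i=\int e^{-V_i},\qquad d\pi_i=\frac{e^{-V_i}}{d_i}\,dx,\qquad\pi=\bigotimes_i\pi_i,\qquad S(x)=\sum_iV_i(x_i), $$
so that $K=\{S\le\beta\}$. Let $U_i$ be the interior of $\{V_i<\infty\}$. The length $l(u)$ of $\{V_i\le u\}$ is concave in $u\ge0$, whence
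\begin{equation}\label{eq:tail}
\pi_i(V_i>u)=\frac{e^{-u}}{d_i}\int_0^\infty e^{-v}l'(u+v)\,dv\le e^{-u}.
\end{equation}
In particular $0\le\int S\,d\pi\le n$. By continuity we may fix $\beta\in[1,n+1]$ such that $\beta=1+\int S\,d\pi$. Define
$$ W=e^{\beta-S-|\beta-S|/2}, $$
and note that $W=e^{(\beta-S)/2}\ge1$ on $K$.

\begin{claim}\label{claim:gibbs}
There is a partition $\{1,\dots,n\}=J_1\cup J_2$ such that for $J\in\{J_1,J_2\}$ and any $F\ge0$ depending only on the coordinates in $J$,
$$ \int F\,d\mu_K\le\frac1{\Vol(K)}\int FW\,dx\le C\int F\,d\pi. $$
If the $\psi_i$ are all equal, we may take $J_1=\{1,\dots,\lceil n/2\rceil\}$. Moreover, $\int e^{(\beta-S)/2}d\mu_K\le C$.
\end{claim}

\begin{proof}
For a set of indices $J$ write $S_J=\sum_{i\in J}V_i$, $d_J=\prod_{i\in J}d_i$ and $\sigma_J^2=1+\Var_\pi S_J$. We omit $J$ when it is the full set, and write $d_*$ for the full product. Let $\xi$ be an independent standard exponential variable. Under $\pi$, the density of $S_J+\xi$ is $e^{-u}\Vol\{x\in\RR^J:S_J\le u\}/d_J$. It is log-concave by the Brunn--Minkowski inequality, and its standard deviation is $\sigma_J$. Since $\beta$ is the mean of $S+\xi$,
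$$ e^{-\beta}\Vol(K)/d_*\ge c/\sigma. $$
Also, for every $y\in\RR$,
$$ \EE e^{-|y-S_J|/2}\le\tfrac32\,\EE e^{-|y-S_J-\xi|/2}\le6/\sigma_J. $$
Applying this to $J^c$, we find that the integral of $W$ over the coordinates outside $J$ is at most
$$ e^{\beta-S_J}d_{J^c}\cdot\frac6{\sigma_{J^c}}\le C\,\Vol(K)\cdot\frac{\sigma}{\sigma_{J^c}}\cdot\frac{e^{-S_J}}{d_J}. $$
By (\ref{eq:tail}) we have $\Var_\pi V_i\le2$. So we can choose $J_1,J_2$ for which $\Var_\pi S_{J_1}$ and $\Var_\pi S_{J_2}$ differ by at most $2$, and then $\sigma\le\sqrt3\,\sigma_{J_k}$ for $k=1,2$. The last assertion is the case $F=1$.
\end{proof}

For $\lambda\ge0$, let $\chi_i$ be the nearest point to $V_i-\lambda x^2$ in the closed cone of convex functions on $U_i$ in $L^2(\pi_i)$. Put $h_i=\chi_i-V_i+\lambda x^2$. The norm of $h_i$ is continuous in $\lambda$, vanishes at $0$ and tends to infinity. We fix $\lambda>0$ such that
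\begin{equation}\label{eq:lambda}
\sum_{i=1}^n\|h_i\|_{L^2(\pi_i)}^2=1.
\end{equation}
We will see that $D(K)=\Theta(1/\lambda)$. The next claim is proved in Appendix \ref{app}.

\begin{claim}\label{claim:flat}
For each $i$ there is a family $\mathcal I_i$ of disjoint compact intervals in $U_i$ such that
$$ \|h_i\|_{L^2(\pi_i)}^2\le C\lambda^2\sum_{I\in\mathcal I_i}\pi_i(I)|I|^4. $$
Every $I\in\mathcal I_i$ satisfies $|I|\le Cd_i$. On $I$, the function $V_i$ oscillates by at most $C$ and differs from an affine function by at most $C\lambda|I|^2$.
\end{claim}

\subsection{Upper bound}

Let $\phi=(S+\sum_ih_i(x_i))/\lambda$. Then $\phi-|x|^2=\sum\chi_i(x_i)/\lambda$ is convex. Each $h_i$ has mean zero under $\pi_i$, since the cone contains the constants. By Claim \ref{claim:gibbs} and (\ref{eq:lambda}), the three functions $\beta-S$, $\sum_{J_1}h_i$ and $\sum_{J_2}h_i$ have norm at most $C$ in $L^2(\mu_K)$. Therefore
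\begin{equation}\label{eq:D}
D(K)\le C/\lambda.
\end{equation}

\subsection{Lower bound}

\begin{proposition}\label{prop:cover}
For every Borel $f\ge0$ we have $\int f\,d\mu_K\le C\sqrt\lambda\,\|Rf\|$.
\end{proposition}

Theorem \ref{thm:orlicz} follows from (\ref{eq:upper}), (\ref{eq:D}) and this proposition, applied also to $f=1_A$.

\begin{proof}
Relabel the coordinates so that $d:=d_1$ is the largest of the $d_i$.

\medskip\noindent{\it Step 1: choosing intervals.} By (\ref{eq:lambda}) and Claim \ref{claim:flat},
$$ \sum_i\sum_{I\in\mathcal I_i}\pi_i(I)|I|^4\ge c\lambda^{-2}, $$
and the index $i=1$ contributes at most $Cd^4$. We keep finitely many of the intervals, all with indices in $J\setminus\{1\}$, where $J$ is $J_1$ or $J_2$. We do this so that each kept interval has $\lambda|I|^2\le C$, and their contribution $M$ to the sum satisfies
\begin{equation}\label{eq:M}
M\le C\lambda^{-2},\qquad d^4+M\ge c\lambda^{-2}.
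\end{equation}
Indeed, if $\lambda d^2\ge1$ we keep none. Otherwise every interval has $|I|^4\le C\lambda^{-2}$, and we add intervals one at a time, from the part with the larger contribution, until the second inequality holds.

Let $w_i(x_i)=|I|$ if $x_i$ lies in a kept interval $I\in\mathcal I_i$, and let $w_i=0$ otherwise. Put $\Gamma=\lambda^2\sum_iw_i^4$.

\medskip\noindent{\it Step 2: fibers.} Given $x\in\prod U_i$, list the indices with $w_i>0$ in decreasing order of $w_i$, breaking ties by the index. Group them into consecutive pairs, leaving out at most one. Suppose that the $j$-th pair is $(i,i')$, with $(x_i,x_{i'})\in I\times I'$. Claim \ref{claim:flat} gives an affine approximation to $V_i+V_{i'}$ on $I\times I'$. Fix a direction in which this affine function is constant, and take the chord of $I\times I'$ through $(x_i,x_{i'})$ in that direction. Let $l_j\le Cd$ be its length.

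The fiber $B$ of $x$ is the product of $U_1$ with these chords, the other coordinates being fixed. The fibers partition $\prod U_i$. By Fubini's theorem, Lebesgue measure is an integral of the volume measures of the fibers. The quantities $\Gamma$ and $l_j$ are constant on fibers and depend only on the coordinates in $J$. On $B$ we have
$$ S=\mathrm{const}+V_1(x_1)+\sum_jr_j, $$
where $r_j$ is a function on the $j$-th chord, $\sup|r_j|\le C$ and $\sum_j\sup r_j^2\le C\Gamma$.

\medskip\noindent{\it Step 3: one fiber.} Let $\EE_B$ denote expectation under the product probability measure on $B$ that is proportional to $e^{-S}$. Put $\bar S=\EE_BS$ and $m_B=\int_Be^{\beta-S}$. By (\ref{eq:tail}) and Hoeffding's lemma,
$$ \EE_Be^{\pm(S-\bar S)/2}\le Ce^{C\Gamma},\qquad\EE_B|S-\bar S|\le C(1+\Gamma). $$
Let $\theta=1/2$ if $\bar S\le\beta$, and $\theta=3/2$ otherwise. Then
$$ \int_Be^{\theta(\beta-S)}=m_B\,\EE_Be^{(\theta-1)(\beta-S)}\le Ce^{C\Gamma}m_Be^{-|\beta-\bar S|/2}. $$
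On the other hand, by Jensen's inequality,
$$ \int_BW=m_B\,\EE_Be^{-|\beta-S|/2}\ge ce^{-C\Gamma}m_Be^{-|\beta-\bar S|/2}. $$

The probability measure on $B$ proportional to $e^{-\theta S}$ is a product measure in orthonormal coordinates. Its first factor has density at most $\sqrt e/d$, because $\int e^{-\theta V_1}\ge d/\sqrt e$ by Jensen's inequality and (\ref{eq:tail}). Each other factor dominates a constant multiple of the uniform measure on its chord. Since $1_K\le e^{\theta(\beta-S)}$, Proposition \ref{prop:product}(i) yields
\begin{equation}\label{eq:fiber}
\int_{B\cap K}f\le Ce^{C\Gamma}\Big(d^4+\sum_jl_j^4\Big)^{-1/4}\|Rf\|\int_BW.
\end{equation}

\medskip\noindent{\it Step 4: averaging.} We integrate (\ref{eq:fiber}) over the fibers, and use Claim \ref{claim:gibbs} and the Cauchy--Schwarz inequality:
$$ \int f\,d\mu_K\le C\|Rf\|\,\big(\EE_\pi e^{C\Gamma}\big)^{1/2}\Big(\EE_\pi\big(d^4+\textstyle\sum_jl_j^4\big)^{-1/2}\Big)^{1/2}. $$
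The $w_i$ are independent and $\lambda w_i^2\le C$, so $\EE_\pi e^{C\Gamma}\le e^{C'\lambda^2M}\le C$.

Now condition on which kept interval, if any, contains each $x_i$. The pairs are then independent, with densities comparable to the uniform ones on their rectangles. With probability at least $c$ a pair lies in the concentric rectangle of half the side lengths, and then $l_j\ge\min\{w_i,w_{i'}\}/2$. Because of the ordering,
$$ \sum_{\text{pairs}}\min\{w_i,w_{i'}\}^4\ge\frac12\Big(\sum_iw_i^4-Cd^4\Big). $$
We apply Claim \ref{claim:neg} twice, first conditionally, and then use (\ref{eq:M}):
$$ \EE_\pi\Big(d^4+\sum_jl_j^4\Big)^{-1/2}\le C\,\EE_\pi\Big(d^4+\sum_iw_i^4\Big)^{-1/2}\le C(d^4+M)^{-1/2}\le C\lambda.\qedhere $$
\end{proof}

\section{The case of $\ell_p$ balls}

In this section we prove Theorem \ref{thm:lp}. We may assume that $p<\infty$, since the estimates are uniform and $\mu_{B_p^n}\to\mu_{B_\infty^n}$ in total variation. We work with
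$$ K=\{S\le\beta\},\qquad S=\sum_i|x_i|^p,\qquad\beta=1+n/p. $$
This is the normalization of Section \ref{sec:orlicz}, with $V_i=V=|x|^p$. Since $\Gamma(1+u)^{1/u}=\Theta(1+u)$ for $u>0$, we have $\Vol(K)^{1/n}=\Theta(1)$. Thus $K$ is a dilate of $B_p^n$ by a factor $\Theta(1)$. The main task is to prove that for a large constant $C_1$,
\begin{equation}\label{eq:main}
L(K,1-e^{-t})=\Theta\big(\sqrt t\,\Phi_p(n/t)+t^{1/p}\big)\qquad(C_1\le t\le n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lp}, given (\ref{eq:main})]
The function $\Phi_p$ is non-decreasing, and it satisfies $\Phi_p\ge c$ and $\Phi_p(2N)\le2\Phi_p(N)$. By Theorem \ref{thm:orlicz} and (\ref{eq:upper}), $L(K,a)=\Theta(a\sqrt{D(K)})$ for all $a\le1-e^{-C_1}$. If $n\ge C_1$, then (\ref{eq:main}) with $t=C_1$ shows that $\sqrt{D(K)}=\Theta(\Phi_p(n))$. For $a\ge1-e^{-n}$ we use monotonicity and the bound $\mathrm{diam}(K)\le C(\sqrt n+n^{1/p})$. If $n<C_1$, then $K$ has bounded diameter, and $L(K,a)=\Theta(1)$ for $a\ge1/2$ by Fubini's theorem.
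\end{proof}

\subsection{Upper bounds}

The following Bernstein-type bound is standard. A proof is included in Appendix \ref{app}.

\begin{claim}\label{claim:bern}
Let $1/2\le\gamma\le1$, $q>0$ and $t\ge1$. Consider at most $n$ independent variables $\eta_i\ge0$ with $\PP(\eta_i>y)\le qe^{-y^\gamma}$ for all $y>0$. Then some interval of length $C(\sqrt{nqt}+t^{1/\gamma})$ contains $\sum\eta_i$ with probability at least $1-3e^{-t}$.
\end{claim}

By Claim \ref{claim:gibbs}, applied to $J_1$ and $J_2$ separately, such a bound under $\pi$ for a sum $\sum\eta(x_i)$ remains true under $\mu_K$, with probability $1-e^{-t}/2$ and a larger constant. The same claim gives $\mu_K(\beta-S>Ct)\le e^{-t}/2$.

\medskip
Let $p\ge2$ and $r=(t/n)^{1/(2p+1)}\le1$. As in \cite{EK}, we make $|x|^p$ quadratic near zero. Put
$$ h(x)=\Big(\frac p2r^{p-2}x^2+\Big(1-\frac p2\Big)r^p-|x|^p\Big)1_{|x|\le r},\qquad\phi=\frac{2r^{2-p}}p\Big(S+\sum_ih(x_i)\Big). $$
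Then $V+h$ is $C^1$ with second derivative at least $pr^{p-2}$, so $\phi-|x|^2$ is convex. The function $\eta=-h/(pr^p)$ takes values in $[0,1/2]$, and Claim \ref{claim:bern} applies with $\gamma=1$ and $q=4r$. As $r^p(\sqrt{nrt}+t)\le2t$, the function $\phi$ lies in an interval of length $Ctr^{2-p}=Ct\,\Phi_p(n/t)^2$ with $\mu_K$-probability at least $1-e^{-t}$. Lemma \ref{lem:shell} gives the upper bound in (\ref{eq:main}).

\medskip
Let $1\le p\le2$, $\eps=p-1$ and $T\ge0$. By (\ref{eq:tail}), the function $\eta=(|x|-T)_+^2$ satisfies Claim \ref{claim:bern} with $\gamma=p/2$ and $q=e^{-T^p}$. Taking $T=0$ and $\phi=|x|^2$ gives
$$ L(K,1-e^{-t})^2\le C(\sqrt{nt}+t^{2/p}). $$
For $p>1$ we also take $T^p=\log(2+\eps^2n/t)$ and $\phi=\sum\eta(x_i)+2T^{2-p}S/\eps$. Again $\phi-|x|^2$ is convex, and $\sqrt{nqt}\le t/\eps$. Hence
$$ L(K,1-e^{-t})^2\le C\big(tT^{2-p}/\eps+t^{2/p}\big). $$
Together, these two bounds are the upper bound in (\ref{eq:main}).

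\subsection{Lower bounds}

\begin{proposition}\label{prop:LD}
There is a constant $C_0\ge32$ with the following property. Let $I$ be an interval of length $w$ on which $V$ oscillates by at most $1$ and differs from an affine function by at most $\kappa$. Let $\tau\ge1$, and let $m$ be an integer with
\begin{equation}\label{eq:m}
C_0\tau\le m\le n\pi_1(I)/C_0,\qquad m\kappa^2\le\tau/p^2.
\end{equation}
Then $L(K,1-e^{-C_0\tau})\ge cw(m\tau)^{1/4}$.
\end{proposition}

\begin{proof}[Proof of the lower bound in (\ref{eq:main})]
Let $\tau=t/C_1$ and $N=n/\tau\ge C_1$, where $C_1\ge C_0$ is sufficiently large.

For $p\ge2$ take $I=[-r,r]$ with $r=N^{-1/(2p+1)}/2$, and take $\kappa=r^p$ and $m=\lfloor nr/(3C_0)\rfloor$. We have $\pi_1(I)\ge r/3$ and $nr\ge\tau N^{4/5}/2$. Moreover $m\kappa^2\le2^{-2p-1}\tau\le\tau/p^2$. So (\ref{eq:m}) holds, and we obtain the lower bound $c\sqrt\tau N^{1/4}r^{5/4}\ge c\sqrt\tau\,\Phi_p(N)$. The term $t^{1/p}$ is at most $\sqrt t$ in this range.

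For $p\le2$ take $I=[T,T+w]$ with $T\ge1$, $w=\delta T^{1-p}$ and $\delta=(8C_0)^{-1/4}$. The oscillation of $V$ on $I$ is at most $4\delta\le1$. We may take $\kappa=\eps\delta^2T^{-p}$, and $\pi_1(I)\ge we^{-T^p}/6$. Let $C_2$ be large in terms of $C_0$.
\begin{itemize}
\item If $N\eps^2\ge C_2$, choose $T^p=\frac12\log(N\eps^2)$ and $m=\lceil C_0\tau T^{2p}/\eps^2\rceil$. Then $m\kappa^2\le\tau/4$. Since $n=\tau e^{2T^p}/\eps^2$, the rest of (\ref{eq:m}) holds as well. We obtain the lower bound $c\sqrt{\tau/\eps}\;T^{(2-p)/2}$.
\item If $N\eps^2<C_2$, choose $T=1$ and $m=\lfloor c'n\rfloor$, where $c'$ is small in terms of $C_0$ and $C_2$. Then (\ref{eq:m}) holds for large $C_1$, and we obtain $c\sqrt\tau N^{1/4}$.
\end{itemize}
In both cases the bound is at least $c\sqrt\tau\,\Phi_p(N)\ge c\sqrt t\,\Phi_p(n/t)$.

It remains to obtain the term $t^{1/p}$ for $p\le2$. Let $S'=\sum_{i\ge2}|x_i|^p$. The cylinder $Q=[0,\tau^{1/p}]\times\{S'\le\beta-\tau\}$ is contained in $K$. By Claim \ref{claim:gibbs}, $x_1$ has bounded second moment under $\mu_K$. So its maximal density, which is $\Vol_{n-1}\{S'\le\beta\}/\Vol(K)$, is at least $c$. As $\tau\le\beta/2$,
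$$ \mu_K(Q)\ge c(1-\tau/\beta)^{(n-1)/p}\ge ce^{-2\tau}\ge2e^{-t}. $$
A set of measure $1-e^{-t}$ thus contains half of $Q$, and hence half of some segment of length $\tau^{1/p}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LD}]
We first fix a large constant $k$, and then choose $C_0$ large in terms of $k$. Given $x$, group the indices $i\in J_1$ with $x_i\in I$ into consecutive pairs. Call a pair good if the chord of $I\times I$ through it in direction $(1,-1)$ has length at least $w/2$. Given the set of these indices, the pairs are good independently under $\pi$, each with probability at least $c$. By Chernoff's bound, the $\pi$-probability of having fewer than $m$ good pairs is at most $2e^{-cn\pi_1(I)}\le2e^{-C_0\tau}$.

When there are at least $m$ good pairs, let the fiber $B$ of $x$ be the product of the first $m$ good chords, the other coordinates being fixed. Distinct fibers are disjoint. Let $\bar S$ be the mean of $S$ under $\mu_B$. The function $S-\bar S$ depends only on the coordinates in $J_1$. By Hoeffding's lemma,
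$$ \int e^{\theta(S-\bar S)}d\mu_B\le e^{2\theta^2m\kappa^2}\le e^{2\theta^2\tau/p^2}\qquad(\theta\in\RR). $$
By Jensen's inequality, the conditional law of $\pi$ on $B$ has density at most $e^{\bar S-S}$ with respect to $\mu_B$. Put $u=k\tau/p$. Markov's inequality with $\theta=\pm kp/8$ gives
\begin{equation}\label{eq:hoeff}
\mu_B(S-\bar S>u)\le e^{-k^2\tau/16},\qquad\pi(\bar S-S>u\mid B)\le e^{-k^2\tau/16}.
\end{equation}

Let $\Omega$ be the union of the fibers with $\bar S\le\beta-u$. The body $(1-2k\tau/n)K$ has $\mu_K$-measure at least $e^{-4k\tau}$. On it we have $S\le\beta-2u$, because $\beta\ge n/p$. Claim \ref{claim:gibbs} and (\ref{eq:hoeff}) therefore yield
$$ \frac{\Vol(\Omega)}{\Vol(K)}\ge e^{-4k\tau}-Ce^{-k^2\tau/16}-Ce^{-C_0\tau}\ge e^{-5k\tau}. $$
Suppose that $\mu_K(A^c)\le e^{-C_0\tau}$. By averaging, some fiber $B\subseteq\Omega$ has $\mu_B(K\setminus A)\le e^{(5k-C_0)\tau}$. By (\ref{eq:hoeff}), it also has $\mu_B(K^c)\le e^{-k^2\tau/16}$. This fiber is an $m$-dimensional box with sides between $w/2$ and $\sqrt2w$. We conclude by applying Proposition \ref{prop:product}(ii) to $\mu_B$, with intervals of length $w/2$ and $\alpha=1/3$.
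\end{proof}

\section{Other convex bodies}

In this section we prove parts (ii) and (iii) of Theorem \ref{thm:general}. Both use the following observation from \cite{EK}. Let $X,Z$ be random vectors. Suppose that the law of $X+sZ$ is within total variation distance $1/8$ of $\mu$ for every $s\in[0,1]$, and that $\PP(|Z|\ge r)\ge3/4$. Then
\begin{equation}\label{eq:TV}
L(\mu,1/2)\ge r/8.
\end{equation}
Indeed, if $\mu(A)\ge1/2$ and $s$ is uniform, then $\PP(X+sZ\in A,\,|Z|\ge r)\ge1/8$.

\subsection{Cartesian powers}\label{sec:powers}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
Summing a function $\phi$ over the factors shows that $D(K^m)\le\sqrt m\,D(K)$. In view of part (i), it suffices to prove that $L(K^m,1/2)\ge cm^{1/4}\sqrt{D(K)}$ for large $m$.

Let $\mathcal A$ be the cone of finite sums $g=\frac12\sum_{k=1}^M\partial_{v_k}^2(\varphi_k^2)$. Here the $v_k$ are unit vectors, and the $\varphi_k$ are smooth and compactly supported in the interior of $K$. Every non-negative test function is a $C^2$ limit of such squares. Hence the dual cone of $\mathcal A$ in $L^2(\mu_K)$ is the cone of convex functions. By the bipolar theorem,
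$$ D(K)=\sup\Big\{\int g(x)|x|^2d\mu_K\ :\ g\in\mathcal A,\ \|g\|_{L^2(\mu_K)}\le1\Big\}. $$
Choose such a $g$ for which the integral is at least $D(K)/2$. Let $X$ be uniform in $K$, and let $Y=\pm\sqrt M\varphi_k(X)v_k$ with an independent uniform sign and index $k$. Then $\EE|Y|^2=\int g|x|^2d\mu_K\ge D(K)/2$.

For small $\eta$, the density of $X+\eta Y$ with respect to $\mu_K$ is smooth in $(x,\eta)$, is even in $\eta$, and equals $1$ near the boundary. Integrating against test functions shows that it is $1+\eta^2g+O_g(\eta^4)$. Take $m$ independent copies of $(X,Y)$ and $\eta=sm^{-1/4}/10$. The squared $L^2(\mu_{K^m})$-norm of the joint density is
$$ \big(1+\eta^4\|g\|^2+o(1/m)\big)^m\le e^{1/10^4}+o(1), $$
uniformly in $s\in[0,1]$. By the law of large numbers, the velocity $m^{-1/4}(Y_1,\dots,Y_m)/10$ has length at least $cm^{1/4}\sqrt{D(K)}$ with probability tending to one. Now use (\ref{eq:TV}).
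\end{proof}

\subsection{Polytopes}

We condition on a noisy observation of the point, in the spirit of Eldan's localization \cite{Eldan}. We then move in a random version of the Dikin ellipsoid, which Kannan and Narayanan \cite{KN} used for sampling.

\begin{proof}[Proof of Theorem \ref{thm:general}(iii)]
Place the barycenter at the origin and write $K=\{s_i\ge0,\ i\le N\}$, where $s_i(x)=1-\langle g_i,x\rangle$. Let $X$ be uniform in $K$, and let $\gamma_i$ be independent variables with density $u^4e^{-u}/24$ on $(0,\infty)$, independent of $X$. With an independent standard Gaussian vector $G$, put
$$ \theta_i=\frac{\gamma_i}{s_i(X)},\qquad H=\sum_i\theta_i^2\,g_i\otimes g_i,\qquad Z=\frac12N^{-1/4}H^{-1/2}G. $$

We first bound the total variation distance. Condition on $\theta$ and pass to the coordinates $y=H^{1/2}x$. Then $\gamma_i=\theta_is_i$ is an affine function of $y$ with gradient $-u_i$, where $\sum u_i\otimes u_i=\mathrm{Id}$. The conditional density of $H^{1/2}X$ is $\rho=e^{-U}$, where
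$$ U=\sum_i(\gamma_i-5\log\gamma_i)+\mathrm{const},\qquad\nabla^2U=5\sum_i\gamma_i^{-2}u_i\otimes u_i. $$
In particular $\|\nabla^2U\|_{HS}^2\le25\sum\gamma_i^{-4}$. The density $\rho$ vanishes to fifth order on each facet, so the integrations by parts below have no boundary terms. The integrated Bochner formula gives
$$ \int\frac{(\Delta\rho)^2}\rho=\int\big(\Delta U-|\nabla U|^2\big)^2\rho=\int\|\nabla^2U\|_{HS}^2\,\rho+5\sum_i\int\gamma_i^{-2}(\partial_{u_i}U)^2\rho. $$
Since $(\partial_uU)^2\rho=\partial_u^2\rho+(\partial_u^2U)\rho$, two more integrations by parts turn the last term into
$$ 30\sum_i|u_i|^4\int\gamma_i^{-4}\rho+\int\|\nabla^2U\|_{HS}^2\,\rho. $$
As $|u_i|\le1$ and $\EE\gamma_i^{-4}=1/24$, averaging over $\theta$ gives $\EE\int(\Delta\rho)^2/\rho\le4N$. Hence $\EE\|\Delta\rho\|_1\le2\sqrt N$. The heat semigroup is a contraction in $L^1$, so convolution with a centered Gaussian of covariance $v\cdot\mathrm{Id}$ changes $\rho$ by at most $(v/2)\|\Delta\rho\|_1$. Taking $v=s^2/(4\sqrt N)$, we see that the law of $X+sZ$ is within total variation distance $1/8$ of $\mu_K$.

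We turn to the length of $Z$. Let $\zeta(u)=\min\{u,1/u\}^{1/2}$, so that $\int_0^\infty\zeta(u)\,du/u=4$. For a set $B$ of $n$ indices let $\Delta_B=|\det(g_i)_{i\in B}|$. Since $\Vol(K)=1$ and $\EE\gamma_i=5$, the change of variables $x\mapsto(s_i)_{i\in B}$ gives
$$ \EE\Big[\Delta_B\prod_{i\in B}\theta_i\,\zeta(s_i(X))\Big]\le20^n. $$
Each $s_i(X)$ is non-negative and log-concave with mean one, so $\EE[1/\zeta(s_i(X))]\le C$. By Markov's inequality, with probability at least $0.9$ we have both
$$ \sum_B\Delta_B\prod_{i\in B}\theta_i\,\zeta(s_i(X))\le(CN/n)^n\qquad\text{and}\qquad\sum_{i=1}^N\frac1{\zeta(s_i(X))}\le CN. $$
On this event, the Cauchy--Binet formula and the arithmetic-geometric means inequality give
$$ \sqrt{\det H}\le\sum_B\Delta_B\prod_{i\in B}\theta_i\le(CN/n)^{2n},\qquad\text{whence}\qquad\mathrm{Tr}\,H^{-1}\ge cn(n/N)^4. $$
Finally, $|H^{-1/2}G|^2\ge c\,\mathrm{Tr}\,H^{-1}$ with probability at least $0.9$. So $|Z|\ge c(n/N)^{9/4}n^{1/4}$ with probability at least $0.8$, and (\ref{eq:TV}) completes the proof.
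\end{proof}

\appendix

\section{Proofs of Claim \ref{claim:flat} and Claim \ref{claim:bern}}\label{app}

\begin{proof}[Proof of Claim \ref{claim:flat}]
We omit the index $i$. Since $\chi$ is a projection onto a cone, $\int h\chi\,d\pi=0$, and $\int h\eta\,d\pi\ge0$ for every convex $\eta\in L^2(\pi)$. In particular $h$ is orthogonal to the affine functions, and
$$ g(y):=\int(x-y)_+h(x)\,d\pi(x)\ge0. $$
The function $g$ vanishes outside $U$, and $g'$ is absolutely continuous with $g''=he^{-V}/d$. On $\{g=0\}$ we have $g'=0$, so $h=0$ almost everywhere there.

Let $Q$ be a component of $\{g>0\}$. Since $g=g'=0$ at its finite endpoints, $h1_Q$ is orthogonal to the affine functions, and $\int_Q(x-y)_+h\,d\pi=g(y)$ for $y\in Q$. Write a convex $\eta\in L^2(\pi)$ as a tangent line at a point of $Q$ plus an integral of the functions $(x-y)_+$ and $(y-x)_+$. Fubini's theorem then gives
$$ \int_Qh\eta\,d\pi=\int_Qg\,d\eta''\ge0. $$
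For $\eta=\chi$, the sum of these integrals over all components is zero. Hence $\chi$ is affine on each $Q$.

Let $\pi_Q$ be $\pi$ conditioned on $Q$, which is log-concave, and let $\sigma_Q$ be its standard deviation. Let $\tilde V$ and $\tilde q$ be the projections of $V$ and $x^2$ onto the orthogonal complement of the affine functions in $L^2(\pi_Q)$. Then $h+\tilde V=\lambda\tilde q$ on $Q$, and $\int h\tilde V\,d\pi_Q=\int hV\,d\pi_Q\ge0$. Therefore
\begin{equation}\label{eq:pyth}
\|h\|_{L^2(\pi_Q)}^2+\|\tilde V\|_{L^2(\pi_Q)}^2\le\lambda^2\|\tilde q\|_{L^2(\pi_Q)}^2\le C\lambda^2\sigma_Q^4.
\end{equation}
Let $I$ be the interval between the $0.4$ and $0.6$ quantiles of $\pi_Q$, and let $\mathcal I$ consist of these intervals. The density of $\pi_Q$ is $\Theta(1/\sigma_Q)$ on the interval $I^*$ between its $0.1$ and $0.9$ quantiles. So $|I|$ and $|I^*|$ are $\Theta(\sigma_Q)$, the oscillation of $V$ on $I$ is at most $C$, and $\pi(I)=\pi(Q)/5$. Summing (\ref{eq:pyth}) over $Q$ gives the bound on $\|h\|^2$.

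By (\ref{eq:pyth}), the convex function $\tilde V$ has mean square at most $C\lambda^2\sigma_Q^4$ on $I^*$. The interval $I$ is at distance at least $c\sigma_Q$ from the endpoints of $I^*$, so convexity gives $|\tilde V|\le C\lambda|I|^2$ on $I$. Finally, by convexity, $V\le C$ on a translate of $I$ that contains the origin. Hence $|I|\le Cd$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:bern}]
Let $y_0^\gamma=t+\log(1+nq)$ and $\eta_i'=\min\{\eta_i,y_0\}$. With probability at least $1-e^{-t}$ we have $\eta_i'=\eta_i$ for all $i$. If $|\theta|\le y_0^{\gamma-1}/2$, then $|\theta|\eta_i'\le\eta_i^\gamma/2$, and so
$$ \log\EE e^{\theta\eta_i'}\le\theta\,\EE\eta_i'+\theta^2\,\EE\eta_i^2e^{\eta_i^\gamma/2}\le\theta\,\EE\eta_i'+Cq\theta^2. $$
By Chernoff's bound, $\sum\eta_i'$ is within $C(\sqrt{nqt}+ty_0^{1-\gamma})$ of its mean with probability at least $1-2e^{-t}$. Now $y_0^\gamma\le2t+\log(1+nq/t)$ and $(1-\gamma)/\gamma\le1$. Thus
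$$ ty_0^{1-\gamma}\le Ct^{1/\gamma}+t\log(1+nq/t)\le C\big(t^{1/\gamma}+\sqrt{nqt}\big).\qedhere $$
\end{proof}

\end{document}
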